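\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tma}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Was}{\mathcal{W}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The sharp exponent of continuity in law, with respect to the
Hurst parameter, of the local time of the fractional Brownian motion}
\end{center}
\begin{center}
Claude\\
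Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We find the rate at which the law of the local time of the
fractional Brownian motion, in the space of continuous functions, varies
with the Hurst parameter. As $H\to H_0$, the Wasserstein distance between
the two laws is of exact order $|H-H_0|$ if $H_0<1/\sqrt2$. If
$H_0\ge1/\sqrt2$, the Lipschitz estimate is false and the distance is
$|H-H_0|^{(1-H_0)(1+2H_0)/H_0+o(1)}$.
\end{abstract}

\section{Introduction}

The purpose of this work is to determine how fast the law of the local time
of the fractional Brownian motion changes with the Hurst parameter.

For $H\in(0,1)$, let $B^H$ be the fractional Brownian motion, that is, the
centered Gaussian process with $B^H_0=0$ and $E|B^H_t-B^H_s|^2=|t-s|^{2H}$.
By the work of Berman (see \cite{B70,B73}), it has a jointly continuous
local time $L^H(x,t)$. Jolis and Viles \cite{JV} proved that $L^H$ converges
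in law to $L^{H_0}$ in $\mathcal C([-D,D]\times[0,T])$ as $H\to H_0$, and Wu
and Xiao \cite{WX} extended this to anisotropic Gaussian fields. These
theorems come from tightness and give no rate.

A rate is what one needs in order to bound the error made when $H$ is
replaced by an estimate. Rates are known for other functionals. The paths of
$B^H$ can be realized as smooth functions of $H$ (see \cite{KN}). Richard and
Talay \cite{RT} proved Lipschitz estimates at $H=\frac12$ for the marginals
of fractional differential equations and for the Laplace transforms of their
hitting times. We refer to \cite{KNP} for a survey. The local time is not a
continuous function of the path, and we know of no earlier rate for its law.

Fix $T>0$ and $D\in(0,\infty]$, and let $\|\cdot\|_D$ be the supremum norm
over $|x|\le D$, $0\le t\le T$. We consider the distances
$$
\dist_0(H,K)=\inf E\big(1\wedge\|L^H-L^K\|_D\big),\qquad
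\dist_1(H,K)=\inf E\|L^H-L^K\|_D,
$$
where the infima are over all couplings. The first one metrizes the
convergence in law, so the theorem of \cite{JV} says that
$\dist_0(H,H_0)\to0$ for finite $D$. The second one is the Wasserstein
distance. Put
$$
\alpha(H)=\frac{(1-H)(1+2H)}{H}=1+\frac1H-2H .
$$
We prove (Theorem \ref{main}) that, for $K=H+\eps$ and every $\kappa>0$,
$$
c\Big(\eps+\big(\eps\log\tfrac1\eps\big)^{\alpha(H)}\Big)
\le\dist_0(H,K)\le\dist_1(H,K)\le C\big(\eps+\eps^{\alpha(H)-\kappa}\big).
$$
Thus the optimal exponent is $\min(1,\alpha(H))$ on the whole interval
$(0,1)$, and the law of the local time is Lipschitz at $H_0$ if and only if
$H_0<1/\sqrt2$.

The exponent can be read from the lower bound. One can tell $H$ from
$H+\eps$ with about $\eps^{-2}$ observations, so in every coupling the two
paths differ by about $\eps\cdot\eps^{2H}$ or more. Paths at distance $\eta$
have local times at distance about $\eta^{(1-H)/H}$ or more.

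The upper bound is harder. For $H>\frac13$, a translation of the path by
$\eta$ changes the local time by about $\eta^{(1-H)/(2H)}$, which is only the
square root of what we need. We therefore build the two paths from large
scales to small ones, and we rotate the noise of one of them at each scale so
that the errors made at different visits to a level cancel. Coupling
martingales through their quadratic variations is a known idea (see for
instance \cite{EMZ}), and a hierarchy of test functions generated by
quadratic covariations appears, for another purpose, in \cite{CF}.

The paper is divided in the following way. Section 2 collects the
preliminary results. In Section 3 we decompose the process in scales and
study a family of occupation functionals. In Section 4 we construct the
coupling. In Section 5 we prove the upper and lower bounds and deduce the
rate of convergence. An appendix contains the proof of the lemma of linear
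algebra that provides the rotations.

\section{Preliminaries}

We fix $[H_-,H_+]\subset(0,1)$ and take $H<K$ in this interval. All constants
are uniform in $H$ and $K$. For a path $Z$, we denote by $L(Z)$ its jointly
continuous local time, and by $\|L(Z)\|$ the supremum of $L(Z)$ over
$\R\times[0,T]$. Norms of vectors in Hilbert spaces are written $|\cdot|$.
For operators, $\|\cdot\|$ and $\|\cdot\|_{\HS}$ are the operator and the
Hilbert--Schmidt norms.

\begin{defi}
A centered Gaussian process $Z$ has \textsl{spectral density} $g$, an even
nonnegative function, if
$E|Z_t-Z_s|^2=\int_\R|e^{it\xi}-e^{is\xi}|^2g(\xi)\,d\xi$. We denote by
$\law_g$ the law of $L(Z-Z_0)$, and by $\Was(g,g')$ the Wasserstein distance
between $\law_g$ and $\law_{g'}$ for the norm $\|\cdot\|$.
\end{defi}

The spectral density of $B^H$ is $f_H(\xi)=c_H|\xi|^{-1-2H}$, where $c_H>0$
is smooth in $H$. Let $\mathcal A$ be the class of even functions $g$ with
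$\frac1{16}f_H\le g\le5(f_H+f_K)$.

\begin{lema}\label{basic}
There exists $\beta_0\in(0,1)$ with the following property. Let $Z$ and $Z'$
be defined on the same space, with spectral densities in
$\mathcal A\cup\{f_K\}$. Then they have jointly continuous local times,
$E\|L(Z)\|^n\le C_n$ for all $n$, and
$$
E\|L(Z)-L(Z')\|\le C\Big(E\sup_{[0,T]}|Z-Z'|\Big)^{\beta_0}.
$$
\end{lema}

\begin{proof}
For $0=t_0<\dots<t_n\le T$ we have
$$
\Var\Big(\sum_jv_j(Z_{t_j}-Z_{t_{j-1}})\Big)\ge
c_n\sum_jv_j^2(t_j-t_{j-1})^{2H_+}.
$$
For the fractional Brownian motion this is local nondeterminism, with the
uniformity in $H$ given by Lemmas 2.2 and 3.2 and Proposition 3.1 of
\cite{JV}. It passes to $\mathcal A$ because $g\ge f_H/16$. From this
inequality, Berman's Fourier computation (see the proof of Theorem 2.4 of
\cite{JV}) gives $\gamma\in(0,\frac12)$ such that the increment of
$L(Z-Z_0)$ over any rectangle with sides $k$ and $h$ has $n$-th moment at
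most $C_n(kh)^{2\gamma n}$, for $n$ even.

Apply Kolmogorov's criterion on $[j,j+2]\times[0,T]$, $j\in\Z$. The local
time vanishes there unless $\sup|Z-Z_0|\ge|j|-2$, and this supremum has
Gaussian tails. Hence
$$
[L]=\sup_{t,\,x\ne y}|L(x,t)-L(y,t)|\,|x-y|^{-\gamma}
$$
has bounded moments of all orders. So does $\|L\|\le T+[L]$. Neither quantity
changes if a constant is added to the path. Finally, convolving in $x$ with a
Gaussian density of variance $h^2$ and using the occupation formula,
$$
\|L(Z)-L(Z')\|\le C\big([L(Z)]+[L(Z')]\big)h^\gamma+Ch^{-2}\sup|Z-Z'|.
$$
It remains to take expectations and optimize in $h$.
\end{proof}

The next lemma is a consequence of the Feldman--H\'ajek formula. Put
$w(\xi)=\xi^2$ for $|\xi|\le1$ and $w(\xi)=|\xi|^{1+2H}$ otherwise.

\begin{lema}\label{smooth}
Let $S$ be even, with $n_1=\int|S|w<\infty$, and let
$n_\infty=\sup|S|/f_H\le\infty$. Let $\eta>0$ be at least
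$\min(n_1,\sqrt{n_1n_\infty})$. Suppose that $g+sS\in\mathcal A$ for
$0\le s\le s_0$, and that $s_0\eta$ is less than a small constant. If $F$ is
$1$-Lipschitz, then $\varphi(s)=\int F\,d\law_{g+sS}$ satisfies
$|\varphi^{(k)}|\le C_k\eta^k$ on $[0,s_0]$, for all $k\ge1$.
\end{lema}

\begin{proof}
Let $Z$ have spectral density $g$. The Gaussian space of its increments is
the completion of the finitely supported signed measures $\mu$ on $[0,T]$ of
mass zero, for the norm $|\mu|^2=\int|\hat\mu|^2g$. Take
$\chi\in\mathcal C_c^\infty$ equal to $1$ on $[0,T]$. Since
$\hat\mu(\xi)=\int(e^{-i\xi t}-1)\chi(t)\,\mu(dt)$, Parseval's identity and
the Cauchy--Schwarz inequality give
$$
|\hat\mu(\xi)|^2\le C|\mu|^2\int|\zeta|^{1+2H}
|\hat\chi(\zeta+\xi)-\hat\chi(\zeta)|^2d\zeta\le C|\mu|^2w(\xi).
$$
So the quadratic form $\int|\hat\mu|^2S$ has trace norm at most $Cn_1$. Its
operator norm is at most $16n_\infty$. Hence its eigenvalues $l_i$ satisfy
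$\sum l_i^2\le C\eta^2$. Let $G_i$ be the independent standard normal
variables given by its eigenvectors. The density of the law of the increments
for $g+sS$, with respect to that for $g$, is
$$
\prod_i\frac{1}{\sqrt{1+sl_i}}\exp\frac{sl_iG_i^2}{2(1+sl_i)}
=\prod_i\sum_{n\ge0}\frac{(sl_i/2)^n}{n!}\mathrm{He}_{2n}(G_i)
=\sum_{n\ge0}s^nD_n,
$$
where $\mathrm{He}_{2n}$ is the Hermite polynomial and $D_n$ belongs to the
chaos of order $2n$. The second moment of this density is
$\sum s^{2n}ED_n^2=\prod(1-s^2l_i^2)^{-1/2}$, whence
$ED_n^2\le2(C\eta)^{2n}$. We may assume $F(0)=0$. Then $F(L(Z-Z_0))$ is
bounded in $L^2$ by Lemma \ref{basic}, and $\varphi$ is a power series whose
$n$-th coefficient is at most $C(C\eta)^n$.
\end{proof}

We will use the matrix Chernoff inequality in the following form. It is
Theorem 1.1 of \cite{Tr}, applied after adding $t$ summands equal to $b\,\Id$
and conjugating by $(EQ+tb\,\Id)^{-1/2}$.

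\begin{lema}\label{chernoff}
Let $Q$ be a finite sum of independent symmetric $d\times d$ matrices $Q_n$
with $0\le Q_n\le b\,\Id$, and let $t$ be a positive integer. With
probability at least $1-2de^{-t/8}$,
$$
\tfrac12(EQ+tb\,\Id)\le Q+tb\,\Id\le2(EQ+tb\,\Id).
$$
\end{lema}

The last lemma of this section says that two families of vectors with close
Gram matrices can be rotated close to each other. It is proved in the
Appendix. The \textsl{rows} of an operator $J$ from a real Hilbert space
$\Hi$ to $\R^d$ are the vectors $J_i=J^*e_i$.

\begin{lema}\label{rotation}
Let $J,J':\Hi\to\R^d$ be bounded operators with $J'J'^*-JJ^*=\Xi+\Xi^*$,
where every row of the matrix $\Xi$ has norm at most $\zeta$.
\begin{enumerate}[a)]
\item There is an orthogonal operator $U$ on $\Hi\oplus\R^d$, with $U-\Id$ of
finite rank, such that $|U^*J_i'-J_i|\le\zeta+2$ for all $i$.
\item Suppose also that $(J'-J)(J'-J)^*\le\vartheta^2(JJ^*+\Id)$, and that
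$\eta=\vartheta\log(2d)$ is less than a small absolute constant. Then $U$ can
instead be chosen so that
\begin{gather*}
|U^*J_i'-J_i|\le2\zeta+C\eta,\qquad\|U-\Id\|\le C\eta,\\
\|\Pi(U-\Id)\|_{\HS}\le C\eta\|J\Pi\|_{\HS}+C\|(J'-J)\Pi\|_{\HS},
\end{gather*}
for all $i$ and all orthogonal projections $\Pi$ with range in $\Hi$. Here
$C$ is absolute.
\end{enumerate}
\end{lema}

\section{Decomposition in scales. A family of occupation functionals}

In this section and the next one we compare two spectral densities that
differ on a single dyadic band. Let $\nu^{-1}\le\theta\le\frac14$, and assume
\begin{equation}\label{hyp}
\begin{gathered}
\tfrac34f_H\le g,\,g'\le2(f_H+f_K),\qquad
g=g'=f_H\ \text{ on }\{|\xi|>2\nu\},\\
|g'-g|\le\theta f_H1_{\{\nu<|\xi|\le2\nu\}}.
\end{gathered}
\end{equation}
We set
$$
\beta=H_-\beta_0/8,\qquad N=\nu^{2/\beta},\qquad R=N^{3/q},\qquad
\Lambda=R^{1/q_1}.
$$
The parameters are chosen in this order: an arbitrary integer $q\ge3$, then a
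large integer $q_1$, then a large integer $m$. Constants may depend on these
three integers, and $\nu$ is assumed large in terms of them.

We write $x\preceq y$ if $x\le C\Lambda^{e_q}y$, where the exponent $e_q$
\emph{depends only on $q$}. The same notation is used for symmetric matrices.
Finitely many such exponents will occur, and we take $q_1$ so large that each
of these relations implies $x\le R^{1/2}y$. A quantity is
\textsl{negligible} if it is $O(N^{-k})$ for every $k$. An event holds
\textsl{with overwhelming probability} (w.o.p.) if its complement has
negligible probability. These bounds will always be uniform, so we may
intersect polynomially many such events.

Let $\phi$ be a multiple of the $m$-fold convolution of
$1_{[-1/(2m),1/(2m)]}$, normalized so that
$$
\omega(\xi)=\frac1{2\pi c_H}\int_0^{|\xi|}u^{2H}|\hat\phi(u)|^2du
$$
tends to $1$ at infinity. Then $\phi\in\mathcal C^{m-2}$ is supported in
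$[-\frac12,\frac12]$, $\phi^{(m-1)}$ is bounded, and $\phi^{(m)}$ is a finite
measure. Let $\delta=c_0/\nu$, where $c_0\le\frac12$ satisfies
$\omega(4c_0)\le\frac12$.

Let $\{W_\tau,\ \tau\ge-\log2\}$ be a cylindrical Brownian motion on
$\Hi=L^2(\R)$, and put $a_\tau=\delta e^{-\tau}$. For $0\le b\le a\le2\delta$
define
$$
Y^{a,b}(t)=\int_{\{b<a_\tau\le a\}}a_\tau^H
\big\langle\phi(t/a_\tau-\cdot),dW_\tau\big\rangle .
$$
This is the classical decomposition in pieces of finite range. The process
$Y^{a,b}$ is stationary, and its values at distance greater than $a$ are
independent. Its spectral density is $f_H(\xi)(\omega(a\xi)-\omega(b\xi))$,
and its variance is $v_a-v_b$, where $v_a=\sigma^2a^{2H}$ and
$\sigma^2=\int\phi^2/(2H)$.

The functions $g_\circ=g-f_H\,\omega(2\delta\,\cdot)$ and
$g'_\circ=g'-f_H\,\omega(2\delta\,\cdot)$ are nonnegative, and they are at
least $f_H/4$ on $\{|\xi|\le2\nu\}$. Therefore
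$$
|\sqrt{g'_\circ}-\sqrt{g_\circ}|\le\theta\sqrt{f_H}\,1_{\{\nu<|\xi|\le2\nu\}}.
$$
Let $X^\circ$ and $X^\circ+V$ be the integrals of
$(e^{it\xi}-1)\sqrt{g_\circ}$ and $(e^{it\xi}-1)\sqrt{g'_\circ}$ with respect
to the same Hermitian white noise, independent of $W$. Note that $V(0)=0$.
Define
$$
X^a=X^\circ+Y^{2\delta,a},\qquad0\le a\le\delta .
$$
For $0\le u\le1/(4\theta)$, the spectral density of $X^0+uV$ belongs to
$\mathcal A$. It equals $g$ for $u=0$ and $g'$ for $u=1$.

Let $\mathsf n_v$ be the centered normal density of variance $v$, and put
$$
M_a(X)(x,t)=\int_0^t\mathsf n_{v_a}(X(s)-x)\,ds .
$$
By the occupation formula, $M_a(X^a+uV)=E[L(X^0+uV)\,|\,X^a,V]$.

\begin{lema}\label{means}
For $0<a\le\delta$ and $0\le u\le1/(4\theta)$, the variable
$\|M_a(X^a+uV)\|$ has bounded moments of all orders, and
\begin{align}
E\|L(X^0+uV)-M_a(X^a+uV)\|&\le Ca^\beta,\label{tail}\\
E\|M_\delta(X^\delta+V)-M_\delta(X^\delta)\|&\le C\theta\delta^\beta.
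\label{mean}
\end{align}
\end{lema}

\begin{proof}
The first claim follows from Lemma \ref{basic} and Jensen's inequality. So
does (\ref{tail}): compare $X^0+uV$ with the path in which $Y^{a,0}$ is
replaced by an independent copy, and use $E\sup_{[0,T]}|Y^{a,0}|\le Ca^{H/2}$.

For (\ref{mean}), let $M(u)=M_\delta(X^\delta+uV)$. Since
$\Var\,V^{(j)}(t)\le C_j\theta^2\delta^{2H-2j}$, the $L^4$ norm of
$\sup_{[0,T]}|V|$ is at most $C\theta\delta^H\sqrt{\log(1/\delta)}$. Using
Lemma \ref{basic} and $|\mathsf n_v''|\le Cv^{-1}\mathsf n_v*\mathsf n_v$, we
obtain for $0\le u\le1/(4\theta)$
$$
E\|M(u)-M(0)\|\le C\delta^{4\beta},\qquad
E\|M''(u)\|\le C\theta^2\log(1/\delta).
$$
Let $u_0=\delta^{2\beta}/(4\theta)$. If $u_0<1$, the first bound at $u=1$
gives (\ref{mean}). If $u_0\ge1$, we get (\ref{mean}) from
$$
\|M(1)-M(0)\|\le u_0^{-1}\|M(u_0)-M(0)\|+\int_0^{u_0}\|M''(u)\|\,du .\qedhere
$$
\end{proof}

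As $a$ decreases, $M_a(X^a)$ is a martingale. We now embed it in a family
that is stable under conditional expectations and quadratic covariations.

\begin{defi}
A \textsl{functional of scale $a$ and order $p\ge1$} is a map, defined on
$\mathcal C^1$ paths, of the form
$$
\Phi(X)=a^{-H}\int_I\psi(s)\,ds,\qquad
\psi=\exp\Big(-\frac{z^2}2+i\xi_0z+i\sum_{j=1}^{p-1}\xi_j\ell_{h_j,h_j'}\Big),
$$
where $I\subset[0,T]$ is an interval, $x,\xi_j,h_j,h_j'$ are real, and
$$
z(s)=\frac{X(s)-x}{\sigma a^H},\qquad
\ell_{h,h'}(s)=a^{1-H}\int_0^1\dot X\big(s+a(h+u(h'-h))\big)\,du .
$$
It has \textsl{size} $\rho\ge1$ if $|\xi_j|\le\rho\Lambda$ and
$|h_j|,|h_j'|\le\rho$ for all $j$.
\end{defi}

In particular, $\sigma\sqrt{2\pi}\,M_a(\cdot)(x,t)$ is a functional of order
$1$. The orders and sizes that we use will be bounded by constants.

Let $\nabla\Phi(X)(y)$ be the derivative of $\Phi$ at $X$ in the direction
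$a^H\phi(\cdot/a-y)$. We regard $\nabla\Phi(X)$ as an element of the
complexification of $\Hi$. Explicitly,
\begin{equation}\label{grad}
\nabla\Phi(X)(y)=a^{-H}\int_I\psi(s)
\big[\phi_0(s/a-y)+z(s)\phi_1(s/a-y)\big]\,ds,
\end{equation}
where $\phi_1=-\phi/\sigma$ and
$$
\phi_0(t)=\frac{i\xi_0}\sigma\phi(t)
+i\sum_{j\ge1}\xi_j\int_0^1\phi'\big(t+h_j+u(h_j'-h_j)\big)\,du .
$$
Both kernels are bounded by $C\Lambda$ and vanish outside $[-\rho-1,\rho+1]$.

\begin{lema}\label{closure}
\begin{enumerate}[a)]
\item Let $\Phi$ have scale $b$, order $p$ and size $\rho$. For
$b\le a\le\delta$ there are $c(a)\in[0,1]$ and a functional $\Phi_a$ of scale
$a$, order $p$ and size $C_p\rho$ such that
$E\Phi(X+Y^{a,b})=c(a)\Phi_a(X)$ for every path $X$.
\item Let $\Phi,\tilde\Phi$ have scale $a\in[1/N,\delta]$, orders
$p,\tilde p$ and size $\rho$. Up to an error which is negligible uniformly in
$X$,
$$
\int_\R\nabla\Phi(X)(y)\,\nabla\tilde\Phi(X)(y)\,dy
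=a^{1-H}\int\Psi(X)\,\mathfrak m(d\Psi).
$$
Here $\mathfrak m$ is a complex measure on the functionals of scale $a$,
order $p+\tilde p$ and size $C\rho^2$. It does not depend on $X$, and its
total variation is $\preceq1$.
\end{enumerate}
\end{lema}

\begin{proof}
a) Fix $s$, and put $y=X(s)-x$ and $G_0=Y^{a,b}(s)$. Let $G_1$ be the value
of $\sum_{j\ge1}\xi_j\ell_{h_j,h_j'}(s)$ on the path $Y^{a,b}$. Put
$G=\xi_0G_0/\sqrt{v_b}+G_1$ and $\gamma=\Cov(G_0,G)$. A Gaussian integration
gives
$$
E\big[\mathsf n_{v_b}(y+G_0)e^{iG}\big]
=c(a)\,\mathsf n_{v_a}(y)\,e^{-i\gamma y/v_a},\qquad
c(a)=e^{-\frac12(\Var\,G-\gamma^2/v_a)}\le1 .
$$
By stationarity, $\gamma$ and $c(a)$ do not depend on $s$. So the claim holds
with the same $x$ and $I$, and with the new parameters
$$
\xi_0\Big(\frac ba\Big)^{H}-\frac{\Cov(G_0,G_1)}{\sqrt{v_a}},\qquad
\xi_j\Big(\frac ba\Big)^{1-H},\qquad\frac ba\,h_j,\qquad\frac ba\,h_j' .
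$$
The bound on the size follows from $\Var\,G_0\le v_a$ and
$\Var\,\dot Y^{a,b}(s)\le Cb^{2H-2}$.

b) Insert (\ref{grad}), and write the second time variable as $s+aw$. The
left-hand side becomes a sum, over $k,l\in\{0,1\}$, of
$$
a^{1-H}\int_{|w|\le2\rho+2}\gamma_{kl}(w)\;
a^{-H}\int_{I\cap(\tilde I-aw)}(z^k\psi)(s)\,(\tilde z^l\tilde\psi)(s+aw)
\,ds\,dw,
$$
with $\gamma_{kl}$ independent of $X$ and $|\gamma_{kl}|\le C\Lambda^2$. We
have
$$
\tilde z(s+aw)=z(s)+\frac w\sigma\,\ell_{0,w}(s)+\frac{x-\tilde x}{\sigma a^H},
\qquad\ell_{h,h'}(s+aw)=\ell_{h+w,h'+w}(s).
$$
Write $\tilde z^le^{-\tilde z^2/2}$ as a Fourier integral. The frequencies
outside $[-\Lambda,\Lambda]$ give a negligible error. If $k=1$, replace also
the factor $z$ by $z\chi(z/\Lambda)$, where $\chi\in\mathcal C_c^\infty$
equals $1$ on $[-1,1]$. The error is negligible because
$|\psi|=e^{-z^2/2}$. The Fourier transform of $z\chi(z/\Lambda)$ has mass
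$C\Lambda$, of which a negligible part lies outside $[-1,1]$. For fixed $w$
and fixed frequencies, what remains is a functional of order $p+\tilde p$ and
size $C\rho^2$, multiplied by a constant of modulus one.
\end{proof}

We now fix the sizes. Let $\rho_1=1$ and $\rho_p'=C_p\rho_p\ge\rho_p$, with
$C_p$ as in a). For $2\le p\le q$, take $\rho_p$ so large that b), applied to
orders $p_1+p_2=p$ and sizes $\rho'_{p_1}+1$ and $\rho'_{p_2}+1$, produces
functionals of size $\rho_p$.

Let $\Pi_n$ be the projection of $\Hi$ on the functions supported in the
\textsl{cell} $[n-\frac12,n+\frac12]$. There is a constant $n_0$ such that,
for all these functionals, $\Pi_n\nabla\Phi(X)$ depends only on the
restriction of $X$ to $a\mathcal I_n$, where $\mathcal I_n=[n-n_0,n+n_0]$,
and vanishes unless $-n_0\le n\le T/a+n_0$. For $n$ in this range and a path
$\Upsilon$, put
$$
|\Upsilon|_{a,n}=\|a^{-H}\Upsilon(a\,\cdot)\|_{\mathcal C^1(\mathcal I_n)},
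\qquad
\|\Upsilon\|_a=\max_n\|a^{-H}\Upsilon(a\,\cdot)\|_{W^{m,2}(\mathcal I_n)} .
$$
By Sobolev's inequality, $|\Upsilon|_{a,n}\le C\|\Upsilon\|_a$.

A path $X$ is \textsl{regular at scale} $a$ if, on $[-2n_0,T+2n_0]$,
$$
|X|\le\Lambda,\qquad|X^{(j)}|\le\Lambda a^{H-j}\quad(1\le j\le m-2).
$$
For $a\in[1/N,\delta]$, the paths $X^a$ and $X^a+V$ are regular at scale $a$
w.o.p. Indeed, their spectral densities are at most
$C(f_H+f_K)(1+a|\xi|)^{2H+1-2m}$. So their derivatives of order
$1\le j\le m-1$ have variance at most $Ca^{2H-2j}$, and we can use Sobolev's
inequality on intervals of length $a$. In the same way, w.o.p.,
\begin{equation}\label{Vbound}
\|V\|_a\le\Lambda\theta_a\quad\text{for all }a\le\delta,\qquad
\text{where }\ \theta_a=\theta(\delta/a)^H .
\end{equation}

Next we reduce the family to a finite one. For $a\in[1/N,\delta]$, let
$\mathcal G_a$ be the set of functionals of scale $a$, order $p\le q$ and
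size $\rho_p'+1$ that satisfy the following conditions:
\begin{enumerate}[(i)]
\item $|x|\le N$, and $a^{-H}x$, $\xi_j$, $h_j$, $h_j'$ belong to
$\Lambda^{-3}\Z$;
\item $I=[k2^la,(k+1)2^la]$ for some integers $k,l\ge0$.
\end{enumerate}

\begin{lema}\label{grid}
Let $\Phi$ have scale $a\in[1/N,\delta]$, order $p\le q$ and size $\rho_p'$.
There are functionals $\Phi^{(1)},\Phi^{(2)}$ of the same kind, with
intervals of length at most $a$, and numbers $c_\Psi$, indexed by the
$\Psi\in\mathcal G_a$ of order $p$, such that $\sum|c_\Psi|\preceq1$ and
$$
\Big|\nabla\Big(\Phi-\Phi^{(1)}-\Phi^{(2)}-\sum c_\Psi\Psi\Big)(X)\Big|
\le N^{-10}
$$
for every $X$ that is regular at scale $a$.
\end{lema}

\begin{proof}
If $|x|>N-1$, then $\nabla\Phi(X)$ is negligible. Otherwise, split $I$ into
two intervals of length at most $a$ and $O(\log N)$ intervals as in (ii). For
each of the latter, use Lagrange interpolation in the variables
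$a^{-H}x,\xi_j,h_j,h_j'$, with $m-3$ neighbouring nodes of $\Lambda^{-3}\Z$
in each variable. The coefficients are bounded and do not depend on $X$. By
(\ref{grad}) and regularity, the derivative of order $m-3$ of the gradient in
any one variable has norm at most $CN\Lambda^{2(m-3)+1}$. The total error is
thus at most $CN\Lambda^{4-m}\log N$, which is less than $N^{-10}$ if $m$ is
large.
\end{proof}

Let $J_a(X):\Hi\to\R^d$ be the operator whose rows are the real and imaginary
parts of $a^{H-1}\nabla\Psi(X)$, $\Psi\in\mathcal G_a$. Note that
$d\le N^C$. For every $\mathcal C^1$ path $X$ and every $j\ge0$,
\begin{equation}\label{column}
\big\|D^jJ_a(X)[\Upsilon,\dots,\Upsilon]\,\Pi_n\big\|_{\HS}
\le C_j\Lambda^{e_q+j}|\Upsilon|_{a,n}^j .
\end{equation}
To see this, we sum the norms of the rows. In (\ref{grad}) only
$s\in a\mathcal I_n$ contributes, and the $j$-th derivative of the integrand
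is at most $C_j\Lambda^{j+1}e^{-z^2/4}|\Upsilon|_{a,n}^j$. For fixed $s$, the
sum of $e^{-z^2/4}$ over $x$ is at most $C\Lambda^3$, there are $O(\log N)$
intervals containing $s$, and there are at most $C\Lambda^{12q}$ values of
the other parameters. The same bound holds for the vector
$a^{H-1}\Pi_n\nabla\Phi$ of any single functional.

The last result of this section bounds the variation of $J_a$ in terms of
$J_a$ itself. It takes the place of a nondegeneracy estimate for $J_aJ_a^*$.

\begin{lema}\label{bernstein}
Let $a\in[1/N,\delta]$ and $X=X^a$. W.o.p., for all
$\eta\in[N^{-1},\Lambda^{-3}]$ and all paths $X'$ with $\|X'-X\|_a\le\eta$,
\begin{equation}\label{bern}
\big(J_a(X')-J_a(X)\big)\big(J_a(X')-J_a(X)\big)^*
\preceq\eta^2\big(J_a(X)J_a(X)^*+\Id\big).
\end{equation}
\end{lema}

\begin{proof}
The statement concerns only the law of $X^a$, which has $Y^{2a,a}$ as an
independent summand. So we may write $X=X_1+\Lambda^{-3}G$, where $G$ is a
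copy of $Y^{2a,a}$ independent of $X_1$. We condition on $X_1$.

Let $P_n$ be the Taylor polynomial of degree $k$, at $0$, of the map
$\Upsilon\mapsto J_a(X_1+\Lambda^{-3}\Upsilon)\Pi_n$. By (\ref{column}), if
$k$ is a large constant, the remainder is at most $N^{-10}$ whenever
$|\Upsilon|_{a,n}\le2\Lambda$. The variables $|G|_{a,n}$ have bounded
moments, so they are all at most $\Lambda$ w.o.p. Let $\mathrm D$ be the
derivative along the Cameron--Martin space of $G$. Define nonnegative
matrices $Q_n$ and $Q_n^+$ by
$$
v^*Q_nv=|P_n(G)^*v|^2,\qquad
v^*Q_n^+v=\sum_{j=1}^k\|\mathrm D^j(P_n(G)^*v)\|_{\HS}^2,\qquad v\in\R^d .
$$
As $P_n(G)^*v$ is a Gaussian polynomial of degree at most $k$, its chaos
expansion gives
\begin{equation}\label{chaos}
EQ_n^+\le C_k\,EQ_n .
\end{equation}

By (\ref{column}), $E\,\tr Q_n\preceq1$. All the $L^j$ norms of a Gaussian
polynomial of bounded degree are equivalent (see \cite{Ja}). Hence there is
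$b\preceq1$ such that replacing $Q_n$ and $Q_n^+$ by $0$ when their traces
exceed $b$ changes nothing w.o.p., and changes their means negligibly. These
matrices are functions of the restriction of $G$ to $a\mathcal I_n$. So the
indices split into a bounded number of classes, within each of which the
matrices are independent. We apply Lemma \ref{chernoff}, with
$t=\lceil\Lambda\rceil$, to both families in each class. Together with
(\ref{chaos}), this gives w.o.p.
\begin{equation}\label{QQ}
\sum_nQ_n^+\preceq\sum_nQ_n+\Id .
\end{equation}

The process $a^{-H}G(a\,\cdot)$ has spectral density
$$
\frac1{2\pi}\int_1^2u^{2H}|\hat\phi(u\xi)|^2du\ge c(1+|\xi|)^{-2m},
$$
because $\hat\phi(\xi)$ is a multiple of $(\sin(\xi/(2m))/\xi)^m$. So
$W^{m,2}(\R)$ embeds continuously in its Cameron--Martin space. It follows
that $\Upsilon=\Lambda^3(X'-X)$ agrees on $a\mathcal I_n$ with a
Cameron--Martin vector of $G$ of norm at most $C\Lambda^3\eta\le C$.
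Expanding the polynomial $P_n$ at $G$, we get
$$
\big|(P_n(G+\Upsilon)-P_n(G))^*v\big|^2\le C\Lambda^6\eta^2\,v^*Q_n^+v .
$$
We sum over $n$ and use (\ref{QQ}). There are $O(N)$ cells, so the Taylor
remainders contribute at most $\eta^2|v|^2$. This proves (\ref{bern}).
\end{proof}

\section{Coupling of the local times}

We keep the setting of Section 3, and define
$$
r=\nu^{H-1}\theta^{\min(1,(1-H)/H)},\qquad\lambda=R^6(r+\theta).
$$
Then $r\ge\nu^{-2}\ge N^{-1}$, and
\begin{equation}\label{r}
a^{1-H}\min(1,\theta_a)\le r\qquad(0<a\le\delta).
\end{equation}
Indeed, the left-hand side is largest at $a=\delta$ if $H\le\frac12$, and at
$a=\delta\theta^{1/H}$ if $H\ge\frac12$.

\begin{defi}
Two paths $X,X'$ are \textsl{matched} at scale $a\in[1/N,\delta]$ if:
\begin{enumerate}[(i)]
\item both are regular at scale $a$, and $X$ has the property stated in Lemma
\ref{bernstein};
\item $|\Phi(X')-\Phi(X)|\le R^p\lambda$ for every functional $\Phi$ of scale
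$a$, order $p\le q$ and size $\rho_p$;
\item either $\theta_a>1/R$, or $\|X'-X\|_a\le2\Lambda\theta_a$.
\end{enumerate}
\end{defi}

\begin{rem}\label{top}
For $p>q$ the inequality in (ii) holds for all paths and all sizes, since
$|\Phi|\le TN$ and $R^q\lambda\ge N^2$. This is why finitely many orders
suffice.
\end{rem}

\begin{lema}\label{step}
Let $X,X'$ be matched at scale $a$. There is an orthogonal operator $U$ on
$\Hi\oplus\ell^2$, equal to the identity on the range of $\Pi_0$ and with
$U-\Id$ of finite rank, such that
\begin{equation}\label{step1}
|U^*\nabla\Phi(X')-\nabla\Phi(X)|\preceq R^{p+1}\sqrt{\lambda r}
\end{equation}
for every $\Phi$ of scale $a$, order $p\le q$ and size $\rho_p'$. If
$\theta_a\le1/R$, then also
\begin{equation}\label{step2}
\|\Pi_n(U-\Id)\|_{\HS}\le\theta_a\qquad\text{for all }n .
\end{equation}
\end{lema}

\begin{proof}
Let $\bar\theta=\theta_a$ if $\theta_a\le1/R$, and $\bar\theta=1$ otherwise.
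By (\ref{r}), $a^{1-H}\bar\theta\le Rr$. By (\ref{column}) and (iii), each of
our functionals satisfies
\begin{equation}\label{cell}
\begin{gathered}
|\Pi_n\nabla\Phi(X)|+|\Pi_n\nabla\Phi(X')|\preceq a^{1-H},\\
|\Pi_n(\nabla\Phi(X')-\nabla\Phi(X))|\preceq a^{1-H}\bar\theta\le Rr .
\end{gathered}
\end{equation}
Put $\mu=\sqrt{r/\lambda}\le R^{-3}$. Let $J$ and $J'$ be obtained from
$J_a(X)$ and $J_a(X')$ by restricting them to $\ker\Pi_0$ and multiplying
each row of order $p$ by $\mu R^{-p}$.

Consider an entry of $J'J'^*-JJ^*$ with orders $p$ and $\tilde p$. The class
of functionals is closed under complex conjugation. So we can use Lemma
\ref{closure} b), with (ii) and Remark \ref{top}, for the integral over $\R$,
and (\ref{cell}) for the cell that was removed. The modulus of the entry is
$$
\preceq\mu^2R^{-p-\tilde p}a^{2H-2}
\big(a^{1-H}R^{p+\tilde p}\lambda+a^{1-H}Rr\big)\le2ra^{H-1}.
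$$
By (\ref{grad}) and regularity, the entry is negligible unless the two
intervals are within distance $Ca$ and $|x-\tilde x|\le C\Lambda a^H$. Given
a row, the number of rows that satisfy these conditions and whose interval is
\emph{at least as long} is $\preceq1$. Let $\Xi$ keep the entries for which
the interval of the column is longer than that of the row, together with one
half of each entry for which the lengths are equal. Then
$J'J'^*-JJ^*=\Xi+\Xi^*$, and the rows of $\Xi$ have norm $\preceq ra^{H-1}$.

If $\theta_a>1/R$, we take $U$ from Lemma \ref{rotation} a). If
$\theta_a\le1/R$, then (\ref{bern}) holds with $\eta=2\Lambda\theta_a$. It
passes to $J$ and $J'$, because $\|J_a(X)\Pi_0\|\preceq1$ and the weights
$\mu R^{-p}$ are at most $1$. So Lemma \ref{rotation} b) applies, with
$\vartheta\log(2d)\preceq\theta_a\le1/R$. Using (\ref{column}), we get
$\|U-\Id\|\preceq\theta_a$ and $\|\Pi_n(U-\Id)\|_{\HS}\preceq\mu\theta_a$,
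which implies (\ref{step2}). In both cases we extend $U$ by the identity, and
we have
$$
\|U-\Id\|\preceq\bar\theta,\qquad
|U^*J_i'-J_i|\preceq ra^{H-1}+\bar\theta\le2Rra^{H-1}.
$$

Multiply the last bound by $a^{1-H}R^p/\mu$ and add the cell $0$ by means of
(\ref{cell}). This gives (\ref{step1}) for $\Phi\in\mathcal G_a$. If the
interval of $\Phi$ has length at most $a$, then its gradient meets a bounded
number of cells. In that case the left-hand side of (\ref{step1}) is
$\preceq Rr$, by (\ref{cell}) and $\|U-\Id\|\preceq\bar\theta$. The general
case follows from Lemma \ref{grid}.
\end{proof}

We can now prove the main estimate. The point is that these rotations keep
the two paths matched at all scales.

\begin{prop}\label{band}
For every $\kappa>0$ there is $C$ such that, under (\ref{hyp}),
$$
\Was(g,g')\le C\big(\nu^\kappa\sqrt{r(r+\theta)}+\theta\nu^{-\beta}\big).
$$
\end{prop}

\begin{proof}
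Choose $q$ so that $R^6\le\nu^\kappa$. For bounded $\nu$ the claim follows
from Lemma \ref{basic}, since $\theta\ge1/\nu$. So we may assume that $\nu$
is large.

\smallskip\noindent\emph{Construction.} Divide $[0,\log(N\delta)]$ by points
$\tau_k$ into equal steps of length between $\frac12N^{-40}$ and $N^{-40}$,
and write $a(k)=a_{\tau_k}$. Let $\widehat W=(W,\widetilde W)$, where
$\widetilde W$ is an independent cylindrical Brownian motion on $\ell^2$. We
define $W'$ recursively for $\tau\ge0$, and we set
$$
X'^a=X^\delta+V+Y'^{\delta,a},
$$
where $Y'$ is built from $W'$ as $Y$ was built from $W$.

Let $k_*$ be the first $k$ for which $X^{a(k)}$ and $X'^{a(k)}$ are not
matched at scale $a(k)$, with $k_*=\infty$ if there is none. On a step
$[\tau_k,\tau_{k+1})$ with $k<k_*$, let $U_\tau$ be an operator given by
Lemma \ref{step} for this pair. It can be chosen measurably in the completed
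filtration, by the measurable selection theorem, since the conditions on
$U-\Id$ are Borel in the space of Hilbert--Schmidt operators. At all other
times let $U_\tau=\Id$. Define $W'$ as the $\Hi$-component of
$\int U_\tau\,d\widehat W_\tau$.

By L\'evy's theorem, $W'$ is a cylindrical Brownian motion in the joint
filtration. Hence $\{X'^a\}$ has the law of $\{X^a+V\}$. In particular,
condition (i) holds at all the steps w.o.p. Moreover, $\Pi_0dW'=\Pi_0dW$,
$V(0)=0$, and $\phi$ is supported in the cell $0$. Therefore
\begin{equation}\label{origin}
X'^0(0)=X^0(0).
\end{equation}
We show next that $k_*=\infty$ w.o.p. Fix $k$ and put $b=a(k)$.

\smallskip\noindent\emph{Condition (iii).} Assume that $\theta_b\le1/R$. Then
(\ref{step2}) holds at all the earlier steps. For $a\ge b$, consider the
operator
$$
\Hi\ni f\longmapsto(\phi*f)(b\,\cdot/a)\in W^{m,2}(\mathcal I_n).
$$
It involves a bounded number of cells, and its norm is bounded. Indeed, the
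derivatives of order less than $m$ are at most $C|f|$ pointwise, and the one
of order $m$ has $L^2$ norm at most $C(b/a)^{m-1/2}|f|$. It follows that
$b^{-H}(X'^b-X^b-V)(b\,\cdot)$ is a stochastic integral with values in
$W^{m,2}(\mathcal I_n)$, whose integrand has Hilbert--Schmidt norm at most
$C(a_\tau/b)^H\theta_{a_\tau}=C\theta_b$. The time of integration is at most
$\log N$. By the Burkholder--Davis--Gundy inequality, the integral has norm
at most $\Lambda\theta_b$ w.o.p. With (\ref{Vbound}), this gives (iii) at
step $k$.

\smallskip\noindent\emph{Condition (ii).} Let $\Phi$ have scale $b$, order
$p\le q$ and size $\rho_p$. By Lemma \ref{closure} a) and It\^o's formula,
\begin{equation}\label{ito}
\begin{aligned}
\Phi(X'^b)-\Phi(X^b)={}&
c(\delta)\big(\Phi_\delta(X^\delta+V)-\Phi_\delta(X^\delta)\big)\\
&+\int_0^{\tau_k}c(a_\tau)\big\langle
U_\tau^*\nabla\Phi_{a_\tau}(X'^{a_\tau})-\nabla\Phi_{a_\tau}(X^{a_\tau}),
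d\widehat W_\tau\big\rangle .
\end{aligned}
\end{equation}
Differentiate $\Phi_\delta(X^\delta+uV)$ in $u$, and note that
$\delta^{-H}e^{-z^2/4}$ is a constant multiple of
$(\mathsf n_{v_\delta}*\mathsf n_{v_\delta})(\sigma\delta^Hz)$. By
(\ref{Vbound}) and Lemma \ref{means}, the modulus of the first term is w.o.p.
$$
\preceq\theta\int_0^1\|M_\delta(X^\delta+uV)\|\,du\preceq\theta .
$$

In the stochastic integral, for $\tau\in[\tau_j,\tau_{j+1})$, replace the
scale of the functional and of the two paths by $a(j)$, and keep the other
parameters of $\Phi_{a_\tau}$. By (\ref{grad}), this changes the integrand by
a vector whose $L^n$ norms are at most
$C_nN^{10}(\tau-\tau_j)^{1/2}\le C_nN^{-10}$. For $j<k_*$ the new integrand
obeys (\ref{step1}). We apply the Burkholder--Davis--Gundy inequality to the
integral stopped at $\tau_{k\wedge k_*}$. It shows that, w.o.p., if
$k\le k_*$ then
\begin{equation}\label{mart}
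|\text{stochastic integral in (\ref{ito})}|\le R^{p+2}\sqrt{\lambda r}
\le R^{p-1}\lambda .
\end{equation}
This holds simultaneously for all the steps, and for all the functionals with
$|x|\le N$ whose parameters, including the endpoints of $I$, lie in a net of
mesh $N^{-20}$. On regular paths, $\Phi$ is $N^5$-Lipschitz in its
parameters, and it is negligible if $|x|>N$. So w.o.p.\ condition (ii) holds
at every step $k\le k_*$.

\smallskip\noindent\emph{Conclusion.} W.o.p.\ the three conditions hold at
every step $k\le k_*$, and this forces $k_*=\infty$. Now take $b=1/N$, $p=1$
and $\xi_0=0$ in (\ref{ito}) and (\ref{mart}), and use the net again. W.o.p.,
$$
\big\|M_b(X'^b)-M_b(X^b)-M_\delta(X^\delta+V)+M_\delta(X^\delta)\big\|
\le CR^3\sqrt{\lambda r}=CR^6\sqrt{r(r+\theta)} .
$$
The left-hand side is always at most $CN$, so this bound also holds in
expectation. By Lemma \ref{means},
$$
E\|L(X'^0)-L(X^0)\|\le
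C\big(R^6\sqrt{r(r+\theta)}+\theta\delta^\beta+N^{-\beta}\big),
$$
and $N^{-\beta}=\nu^{-2}\le r$. By (\ref{origin}), subtracting the initial
values translates the two local times by the same amount. This yields the
required coupling of $\law_g$ and $\law_{g'}$.
\end{proof}

\section{The rate of convergence in law}

In this section $\eps=K-H$ is less than a small constant. For the upper bound
we pass from $f_H$ to $f_K$ one dyadic band at a time.

\begin{prop}\label{upper}
For every $\kappa\in(0,1)$ we have
$\Was(f_H,f_K)\le C_\kappa(\eps+\eps^{\alpha(H)-\kappa})$.
\end{prop}

\begin{proof}
Write $\alpha=\alpha(H)$, and put
$$
g_j=f_K1_{\{|\xi|\le2^j\}}+f_H1_{\{|\xi|>2^j\}},\qquad
j_0\le j\le j_1=\lceil A\log_2(1/\eps)\rceil,
$$
where $A=2/(H_-\beta_0)$ and $j_0$ is a large constant. For small $\eps$ we
have $\frac34f_H\le g_j\le f_H+f_K$.

Since $\int|g_{j_0}-f_H|w\le C\eps$, Lemma \ref{smooth} and the
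Kantorovich--Rubinstein duality give $\Was(f_H,g_{j_0})\le C\eps$. At the
other end, build the processes with spectral densities $g_{j_1}$ and $f_K$
from the same white noise. Their expected uniform distance on $[0,T]$ is at
most $C2^{-j_1H/2}$. So $\Was(g_{j_1},f_K)\le C\eps$, by Lemma \ref{basic}.

Now let $j_0\le j<j_1$ and $\nu=2^j$. We can write $g_{j+1}=g_j+\eps_jS$,
with $\eps\le\eps_j=Cj\eps\le\frac14$ and
$|S|\le f_H1_{\{\nu<|\xi|\le2\nu\}}$. Lemma \ref{smooth} applies to $g_j+sS$
with $\eta=C\sqrt\nu$ and $s_0=c_1\nu^{-1/2}$, for a constant
$c_1\le\frac14$. We take $j_0$ so large that $s_0\ge1/\nu$, and we set
$\theta=\max(\eps_j,s_0)$. Given $\kappa'>0$, Proposition \ref{band} shows
that, for $0\le s\le\theta$,
$$
\Was(g_j,g_j+sS)\le\Delta:=C\theta\nu^{\kappa'}
\big(r/\theta+\sqrt{r/\theta}+\nu^{-\beta}\big).
$$
We claim that
\begin{equation}\label{oneband}
\Was(g_j,g_{j+1})\le C\eps_j\nu^{2\kappa'}
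\big(r/\theta+\sqrt{r/\theta}+\nu^{-\beta}\big).
\end{equation}
This is clear if $\theta=\eps_j$. If $\theta=s_0$, let $\varphi$ be as in
Lemma \ref{smooth}. On $[0,1]$, the function
$u\mapsto\varphi(\theta u)-\varphi(0)$ is bounded by $\Delta$, and its $k$-th
derivative is bounded by $C_k$. By the Landau--Kolmogorov inequality, its
first derivative is at most $C_k(\Delta+\Delta^{1-1/k})$. As
$\Delta\ge\nu^{-2}$, this is at most $C\nu^{\kappa'}\Delta$ when
$k\ge2/\kappa'$. Hence
$|\varphi(\eps_j)-\varphi(0)|\le C\eps_j\nu^{\kappa'}\Delta/\theta$, and
(\ref{oneband}) follows by duality.

It remains to sum over $j$. If $H\le\frac12$, then
$r/\theta=\nu^{H-1}\le\nu^{-1/2}$. If $H>\frac12$, then
$r/\theta=\nu^{H-1}\theta^{1/H-2}$, and $\theta\ge c_1\nu^{-1/2}$ gives both
$$
r/\theta\le C\nu^{(1-\alpha)/2}\qquad\text{and}\qquad
r/\theta\le C\theta^{\alpha-1}.
$$
Suppose first that $\alpha\ge1+\kappa/2$. Then $r/\theta\le C\nu^{-\kappa/4}$,
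and the sum of (\ref{oneband}) is at most $C\eps$ if $\kappa'$ is small.
Suppose now that $\alpha<1+\kappa/2$. Then $H>\frac12$ and
$r/\theta\le C\eps^{\min(0,\alpha-1)}$. The sum is at most
$C\eps^{\min(1,\alpha)-2A\kappa'}\log^2(1/\eps)$, which is at most
$C\eps^{\alpha-\kappa}$ if $\kappa'$ is small.
\end{proof}

For the lower bound we use the quadratic variation of second differences,
the usual estimator of the Hurst parameter (see \cite{IL}).

\begin{prop}\label{lower}
For every $D\in(0,\infty]$ there is $c>0$ such that
$$
\dist_0(H,K)\ge c\Big(\eps+\big(\eps\log\tfrac1\eps\big)^{\alpha(H)}\Big).
$$
\end{prop}

\begin{proof}
Choose $T'\le\min(1,T)$ so that each of $B^H$ and $B^K$ stays in $[-D,D]$ up
to time $T'$ with probability at least $\frac78$.

Let $\chi\ne0$ be smooth, even, nonincreasing on $\R_+$, and compactly
supported in $(-D,D)$. On local times, the map $L\mapsto\int\chi(x)L(x,T')dx$
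is bounded and Lipschitz. Its expectation is $\int_0^{T'}E\chi(s^HG)\,ds$,
with $G$ standard normal, and this has a continuous positive derivative in
$H$. Hence $\dist_0(H,K)\ge c\eps$.

For the second term, take any coupling of the local times. By disintegration,
it comes from a coupling $(B,B')$ of $B^H$ and $B^K$. For $0<\tau\le T'/2$,
let $\Omega_0$ be the event that $|L(B)-L(B')|\le\tau^{1-H}$ on
$\R\times[0,T']$. We claim that
\begin{equation}\label{inverse}
E\big(1_{\Omega_0}|B_t-B_t'|^2\big)\le C\tau^{2H},\qquad0\le t\le T'/2 .
\end{equation}
Let $\tau_l=2^l\tau$, and let $l_*$ be the largest $l$ with $\tau_l\le T'/2$.
Let $O_l$ be the sum of the oscillations of $B$ and $B'$ on $[t,t+\tau_l]$.
If $|B_t-B_t'|>O_l$, the ranges of the two paths on this interval are
disjoint. There is then a level at which the local time of $B$ increases by
at least $\tau_l/O_l$, while that of $B'$ does not increase. On $\Omega_0$
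this implies the event
$$
A_l=\{O_l\ge\tfrac12\,2^{l(1-H)}\tau_l^H\}.
$$
Consequently,
$$
1_{\Omega_0}|B_t-B'_t|\le O_0+\sum_{l=1}^{l_*}O_l1_{A_{l-1}}
+|B_t-B_t'|1_{A_{l_*}} .
$$
By self-similarity, $O_l/\tau_l^H$ has Gaussian tails, so
$P(A_l)\le C\exp(-c\,4^{l(1-H)})$. Since $\tau_{l_*}\ge T'/4$, H\"older's
inequality bounds the $L^2$ norm of the right-hand side by
$C\tau^H(1+\sum_l2^{lH}P(A_l)^{1/4})$. This proves (\ref{inverse}).

Put $\bar\eps=\eps\log(1/\eps)$, $n=\lceil A\bar\eps^{-2}\rceil$ and
$h=T'/(2n+2)$, where $A\ge1$ is to be chosen. Consider the seminorm
$$
Q(B)=\Big(\frac1n\sum_{k=1}^n(B_{(k+1)h}-2B_{kh}+B_{(k-1)h})^2\Big)^{1/2}.
$$
We have $EQ(B^H)^2=m_H^2$, where $m_H=h^H\sqrt{4-4^H}$. The correlation of
the second differences at lag $k$ is $O(k^{2H-4})$. So
$\Var(Q(B^H)^2)\le Ch^{4H}/n$, and hence $E|Q(B^H)-m_H|^2\le Ch^{2H}/n$. The
same holds for $K$. On the other hand, since $h\le\eps$,
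$$
m_H-m_K\ge m_H(1-h^\eps)\ge ch^H\bar\eps .
$$
Multiply the inequality
$$
m_H-m_K\le|Q(B)-m_H|+|Q(B')-m_K|+Q(B-B')
$$
by $1_{\Omega_0}$, take $L^2$ norms, and use (\ref{inverse}). We get
$$
ch^H\bar\eps\,P(\Omega_0)^{1/2}\le C\big(h^H\bar\eps A^{-1/2}+\tau^H\big),
$$
with constants independent of $A$. Take $\tau^H=h^H\bar\eps/A$, and fix $A$
so large that $P(\Omega_0)\le\frac14$. By the choice of $T'$, we then have
$\|L(B)-L(B')\|_D>\tau^{1-H}$ with probability at least $\frac12$. Finally,
$\tau^{1-H}\ge c\,\bar\eps^{(1+2H)(1-H)/H}$.
\end{proof}

Since $\dist_0(H,K)\le\dist_1(H,K)\le\Was(f_H,f_K)$, the two propositions
give the main result.

\begin{tma}\label{main}
Let $[H_-,H_+]\subset(0,1)$, $T>0$, $D\in(0,\infty]$ and $\kappa>0$. There
are positive constants $c$, $C$ and $\eps_0$ such that, for all $H<K$ in
$[H_-,H_+]$ with $\eps=K-H\le\eps_0$,
$$
c\Big(\eps+\big(\eps\log\tfrac1\eps\big)^{\alpha(H)}\Big)
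\le\dist_0(H,K)\le\dist_1(H,K)\le C\big(\eps+\eps^{\alpha(H)-\kappa}\big).
$$
\end{tma}

\begin{cor}
Let $H_0\in(0,1)$, and let $\dist$ be either $\dist_0$ or $\dist_1$. As
$H\to H_0$:
\begin{enumerate}[(i)]
\item if $H_0<1/\sqrt2$, then $\dist(H,H_0)/|H-H_0|$ stays between two
positive constants;
\item if $H_0\ge1/\sqrt2$, then $\dist(H,H_0)/|H-H_0|\to\infty$, and
$$
\frac{\log\dist(H,H_0)}{\log|H-H_0|}\longrightarrow
\frac{(1-H_0)(1+2H_0)}{H_0}.
$$
\end{enumerate}
\end{cor}

\begin{proof}
The function $\alpha$ is smooth and strictly decreasing, and
$\alpha(1/\sqrt2)=1$. For (i), take $\kappa<\alpha(H_0)-1$ in Theorem
\ref{main}. For (ii), use $\alpha(H\wedge H_0)=\alpha(H_0)+O(|H-H_0|)$ and
let $\kappa\to0$.
\end{proof}

\begin{rem}
For $H_0\ge1/\sqrt2$ the exponent is exact, but our two bounds differ by a
factor $\eps^{-o(1)}$. We do not know whether
$(\eps\log(1/\eps))^{\alpha(H_0)}$ is the true order.
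\end{rem}

\section{Appendix}

\noindent{\it Proof of Lemma \ref{rotation}.}
Let $\hat J=[J,\Id]$ and $\hat J'=[J',\Id]$, acting on $\Hi\oplus\R^d$. Put
$A=\hat J\hat J^*$, $A'=\hat J'\hat J'^*$ and $A_s=A+s(A'-A)\ge\Id$, for
$s\in[0,1]$. Solve
$$
\dot Z_s=\Xi A_s^{-1}Z_s,\qquad Z_0=\hat J .
$$
Both $Z_sZ_s^*$ and $A_s$ solve $\dot P=\Xi A_s^{-1}P+PA_s^{-1}\Xi^*$, so
they are equal. Hence the $i$-th row of $\dot Z_s$ has norm
\begin{equation}\label{rows}
|A_s^{-1/2}\Xi^*e_i| .
\end{equation}
The operators $u=Z_1^*A'^{-1/2}$ and $u'=\hat J'^*A'^{-1/2}$ are isometries
of $\R^d$ into $\Hi\oplus\R^d$. So there is an orthogonal $U$, with $U-\Id$
of finite rank, such that $Uu=u'$. Any such $U$ satisfies $\hat J'U=Z_1$, and
therefore
\begin{equation}\label{rows2}
|U^*J_i'-J_i|\le|(Z_1-Z_0)^*e_i|+\|U-\Id\| .
\end{equation}
Since (\ref{rows}) is at most $\zeta$, this proves a).

For b), we first improve the choice of $\Xi$. The matrix
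$\Gamma=A^{-1/2}(A'-A)A^{-1/2}$ has norm at most
$2\vartheta+\vartheta^2\le\frac12$. We claim that there is a matrix $S$ with
\begin{equation}\label{S}
S+S^*=\Gamma,\qquad\|S\|\le C\eta,\qquad
\max_i|S^*A^{1/2}e_i|^2\le2\zeta^2 .
\end{equation}
The first two conditions define a compact convex set. By the minimax theorem,
it suffices to find, for each probability vector $(w_i)$, a matrix $S$ in
this set with $\tr(S^*\Sigma S)\le2\zeta^2$, where
$\Sigma=A^{1/2}\mathrm{diag}(w_i)A^{1/2}$.

We work in an orthonormal basis of eigenvectors of $\Sigma$, with eigenvalues
$\sigma_1\le\dots\le\sigma_d$. Let $S$ be the upper triangular part of
$\Gamma$, with the diagonal halved. Then $\|S\|\le C\log(2d)\|\Gamma\|$, by
the classical bound for triangular truncation (see \cite{KP}). The matrix
$S^0=A^{-1/2}\Xi A^{-1/2}$ satisfies $S^0+S^{0*}=\Gamma$ and
$\tr(S^{0*}\Sigma S^0)\le\zeta^2$. Therefore
$$
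\tr(S^*\Sigma S)=\sum_{k<l}\sigma_k(S^0_{kl}+S^0_{lk})^2
+\sum_k\sigma_k(S^0_{kk})^2\le2\sum_{k,l}\sigma_k(S^0_{kl})^2\le2\zeta^2,
$$
and (\ref{S}) is proved.

Now repeat the construction with $A^{1/2}SA^{1/2}$ in place of $\Xi$. As
$A_s\ge A/2$, the quantity (\ref{rows}) is at most $2\zeta$. Moreover,
$A^{-1/2}Z_s=\Theta_sA^{-1/2}\hat J$, where
$\dot\Theta_s=S(\Id+s\Gamma)^{-1}\Theta_s$ and $\Theta_0=\Id$. By Gronwall's
lemma, $\|\Theta_1-\Id\|\le C\eta$. From the identity
$$
A^{-1/2}(Z_1-\hat J')=(\Theta_1-\Id)A^{-1/2}\hat J-A^{-1/2}(\hat J'-\hat J)
$$
we deduce
\begin{equation}\label{uu}
\|u'-u\|\le C\eta,\qquad
\|\Pi(u'-u)\|_{\HS}\le C\eta\|J\Pi\|_{\HS}+C\|(J'-J)\Pi\|_{\HS}.
\end{equation}

It remains to choose $U$. Let $v=u+u'$ and $M=v^*u=\Id+u'^*u$. Then
$\|M-2\,\Id\|\le C\eta$ and $v^*v=M+M^*$. The last identity shows that
$\Id-vM^{-1}v^*$ is orthogonal, and this operator maps $u$ to $-u'$. So
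$$
U=(\Id-vM^{-1}v^*)(\Id-2uu^*)
$$
is orthogonal, $Uu=u'$, and
$$
U-\Id=2u'(u^*-M^{-1}v^*)+(u'-u)M^{-1}v^* .
$$
Here $\|u^*-M^{-1}v^*\|\le C\eta$ and
$\|\Pi u'\|_{\HS}\le\|J'\Pi\|_{\HS}$. With (\ref{uu}), this gives the two
bounds on $U-\Id$. The bound on the rows then follows from (\ref{rows2}).
\hfill$\Box$

\end{document}
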